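# A short proof of the sum formula for scalar products of $\mathfrak{gl}(m|n)$ Bethe vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sum formula of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov for the scalar product of two off-shell $\mathfrak{gl}(m|n)$ Bethe vectors directly from the $RTT$ relation. After a change of basis in the auxiliary spaces, the vacuum expectation of a product of monodromy matrices is both upper and lower triangular, hence diagonal. The sum formula is one matrix entry of this statement. The proof also expresses the highest coefficient, for all $m$ and $n$, as a single entry of a product of $R$-matrices.

## 1. Introduction

### Known results

The sum formula writes the scalar product of two Bethe vectors as a sum over partitions of their parameters. Each term is an explicit factor times two copies of one model-independent rational function, the *highest coefficient*.

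The formula is due to Korepin [2] for $\mathfrak{gl}(2)$ and to Reshetikhin [3] for $\mathfrak{gl}(3)$; see also [4]. Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov proved it for $\mathfrak{gl}(2|1)$ in [5] and for all $\mathfrak{gl}(m|n)$ in [1, Propositions 4.3 and 4.4]. Their general proof has four stages.

1. Action formulas and a coproduct formula for Bethe vectors are imported from [6], where they are obtained from projections of currents in the Yangian double.
2. Two recursions for Bethe vectors are deduced, the second through an isomorphism between the Yangians of $\mathfrak{gl}(m|n)$ and $\mathfrak{gl}(n|m)$.
3. An induction on the rank shows which vacuum eigenvalues can occur in the scalar product.
4. The coefficients are computed in a composite model whose vacuum eigenvalues have prescribed zeros.

The same method was used for $U_q(\widehat{\mathfrak{gl}}_n)$ in [7]. Later work has reorganized its inputs. Action formulas are derived with zero modes in [8]. For the classical non-graded algebras, Liashyk, Pakuliak and Ragoucy [9] derive the action, recursion and coproduct formulas within the $RTT$ presentation. I know of no earlier proof of the general sum formula that dispenses with these inputs.

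### What is new

The proof below uses none of the four stages. It starts from the standard supertrace definition of Bethe vectors [10, 11, 12]. It needs only the Yang–Baxter equation, unitarity, the $RTT$ relation and the definition of the vacuum. It covers all $m,n\ge0$, all numbers of parameters and arbitrary vacuum eigenvalues.

The proof occupies Sections 3 and 4. It also gives the closed expression (7) for the highest coefficient, which in [1] is described by recursions. Partition-function expressions of this kind were known in low rank [2, 3]. The appendix, which the proof does not use, checks that our Bethe vectors are exactly those of [1], including signs and normalization.

### Sources of the ideas

The change of basis is a version of the factorizing $F$-matrix of Maillet and Sanchez de Santos [13], extended to higher rank in [14, 15]. Lemmas 1 and 3 are variants of its known properties, and we prove them in full. In those papers the $F$-matrix acts on the quantum space of a spin chain. Here it acts on the auxiliary spaces, so the model stays arbitrary.

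Reordering monodromy matrices by $R$-matrices is in the spirit of Reshetikhin's diagrammatic method [3, 4]. Lemma 2 can be viewed as an elementary counterpart of the Gauss decomposition of the universal $R$-matrix [16], which we do not use.

## 2. Definitions and the theorem

### Functions

Fix $m,n\ge0$ with $N=m+n-1\ge1$, and a constant $c\ne0$. For $1\le i\le N+1$ put $[i]=0$ if $i\le m$ and $[i]=1$ otherwise. Let
$$
g(x,y)=\frac{c}{x-y},\qquad f=1+g,\qquad h=\frac fg,\qquad g_{[i]}=(-1)^{[i]}g,\qquad f_{[i]}=1+g_{[i]}.
$$
Thus $f_{[i]}(x,y)=f(y,x)$ when $[i]=1$. For $1\le k\le N$ put
$$
\gamma_k(x,y)=\frac{f_{[k]}(x,y)}{h(x,y)^{\delta_{km}}}=\frac{f_{[k+1]}(x,y)}{(-h(y,x))^{\delta_{km}}}.\tag{1}
$$
For $k=m$ both fractions equal $g(x,y)$.

A function evaluated on sets means the product over their elements. A *coloured set* is a finite set of parameters $\bar t=\bar t^1\sqcup\dots\sqcup\bar t^N$. We write $\kappa(t)=k$ for $t\in\bar t^k$, and set $\bar t^0=\bar t^{N+1}=\emptyset$. For two coloured sets let
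$$
\phi(\bar x,\bar y)=\prod_{k=1}^{N-1}f_{[k+1]}(\bar x^{k+1},\bar y^k).
$$

As in [1], the parameters are generic. No two differ by $0$ or $\pm c$, and the functions $\lambda_i$ below do not vanish on them.

### The model

Each parameter $x$ names a copy of $\mathbb C^{m|n}$, called the *site* $x$, with matrix units $E^x_{ij}$. All tensor products are graded, so elements of different factors supercommute. Both $E^x_{ij}$ and the monodromy entry $T_{ij}(x)$ have parity $[i]+[j]$. Put
$$
P_{xy}=\sum_{i,j}(-1)^{[j]}E^x_{ij}E^y_{ji},\qquad R_{xy}=1+g(x,y)P_{xy},\qquad T_x=\sum_{i,j}E^x_{ij}\,T_{ij}(x).
$$
These elements are even. The $R$-matrix satisfies
$$
R_{xy}R_{xz}R_{yz}=R_{yz}R_{xz}R_{xy},\qquad R_{xy}R_{yx}=f(x,y)f(y,x).
$$
The model is defined by the relation
$$
R_{xy}T_xT_y=T_yT_xR_{xy}\tag{2}
$$
and by vacuum vectors with $\langle0|0\rangle=1$ and
$$
T_{ij}(x)|0\rangle=\delta_{ij}\lambda_i(x)|0\rangle\quad(i\ge j),\qquad
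\langle0|T_{ij}(x)=\delta_{ij}\lambda_i(x)\langle0|\quad(i\le j).\tag{3}
$$
Set $\alpha_k=\lambda_k/\lambda_{k+1}$. Vacuum vectors are applied to matrices entrywise, with the matrix units written on the left.

The supertransposition $\top$ is the linear map defined by
$$
(E^x_{ij})^\top=(-1)^{[i]([j]+1)}E^x_{ji},\qquad T_{ij}(x)^\top=(-1)^{[i]([j]+1)}T_{ji}(x),\qquad (AB)^\top=(-1)^{[A][B]}B^\top A^\top .
$$
It fixes $P_{xy}$ and $T_x$, so it preserves (2). Also $A^{\top\top}=(-1)^{[A]}A$. On monodromy entries it is the antimorphism $\Psi$ of [1].

### Entries and words

The tensor product of finitely many sites has a basis $e_a$, indexed by *labellings* $a$ of the sites by $1,\dots,N+1$. The operator $P_{xy}$ exchanges the labels at $x$ and $y$, up to a sign. If both labels equal $i$, that sign is $(-1)^{[i]}$.

Let $\Pi_a=\prod_xE^x_{a(x)a(x)}$. If $\mathcal E$ is a nonzero multiple of the matrix unit with row $a$ and column $b$, we define the coefficient $(A:\mathcal E)$ of $\mathcal E$ in $A$ by
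$$
\Pi_aA\,\Pi_b=\mathcal E\,(A:\mathcal E).
$$

A *word* $w=x_1\dots x_L$ is an ordering of a set of sites. Its reverse is $w^*$, and $T_w=T_{x_1}\cdots T_{x_L}$. Reordering a word does not move the tensor factors.

A *swap* replaces $w=\dots xy\dots$ by $w'=\dots yx\dots$, and we attach the matrix $R_{xy}$ to it. For two orderings $v,w$ of the same set, let $R(w\leftarrow v)$ be the product of these matrices along a shortest sequence of swaps from $v$ to $w$, with later factors on the left. Two shortest sequences differ by braid moves, so the Yang–Baxter equation makes this product well defined.

### Bethe vectors

Put $\varepsilon_t=E^t_{\kappa(t),\kappa(t)+1}$. It is odd exactly when $\kappa(t)=m$. For an ordering $\tau=t_1\dots t_L$ of a coloured set $\bar t$, define
$$
\mathcal E_\tau=\phi(\bar t,\bar t)\prod_{\substack{p<q\\ t_p,t_q\in\bar t^m}}h(t_q,t_p)\;\cdot\;\varepsilon_{t_L}\cdots\varepsilon_{t_1}.\tag{4}
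$$
Now order each $\bar t^k$, take $\tau=\bar t^1\dots\bar t^N$, and set
$$
B(\bar t)=\bigl(T_\tau\,R(\tau\leftarrow\bar t^N\dots\bar t^1):\mathcal E_\tau\bigr).\tag{5}
$$
The Bethe vector and its dual are
$$
\mathbb B(\bar t)=\frac{B(\bar t)|0\rangle}{\prod_k\lambda_{k+1}(\bar t^k)},\qquad
\mathbb C(\bar t)=\frac{\langle0|B(\bar t)^\top}{\prod_k\lambda_{k+1}(\bar t^k)}.
$$
This is the supertrace formula of [10, 11, 12] in the normalization of [1]. We have written the supertrace against matrix units as the extraction of a coefficient.

**Theorem.** *Let $\#\bar s^k=\#\bar t^k$ for all $k$. Then*
$$
\mathbb C(\bar s)\mathbb B(\bar t)=\sum Z(\bar s_{\rm I}|\bar t_{\rm I})\,Z(\bar t_{\rm II}|\bar s_{\rm II})\,
\frac{\prod_{k=1}^N\alpha_k(\bar s^k_{\rm I})\,\alpha_k(\bar t^k_{\rm II})\,\gamma_k(\bar s^k_{\rm II},\bar s^k_{\rm I})\,\gamma_k(\bar t^k_{\rm I},\bar t^k_{\rm II})}
{\phi(\bar s_{\rm II},\bar s_{\rm I})\,\phi(\bar t_{\rm I},\bar t_{\rm II})}.\tag{6}
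$$
*The sum is over all partitions $\bar s=\bar s_{\rm I}\sqcup\bar s_{\rm II}$ and $\bar t=\bar t_{\rm I}\sqcup\bar t_{\rm II}$ with $\#\bar s^k_{\rm I}=\#\bar t^k_{\rm I}$ for all $k$. The function $Z$ is rational, symmetric in each $\bar s^k$ and each $\bar t^k$, and independent of the model. With $\sigma^*=\bar s^1\dots\bar s^N$ and $\tau=\bar t^1\dots\bar t^N$, it is*
$$
Z(\bar s|\bar t)=\bigl(R(\sigma^*\tau\leftarrow\bar t^N\bar s^N\dots\bar t^1\bar s^1):\mathcal E_\tau\mathcal E_\sigma^\top\bigr).\tag{7}
$$

Since $Z(\emptyset|\emptyset)=1$, the coefficient of $\prod_k\alpha_k(\bar s^k)$ in (6) is $Z(\bar s|\bar t)$. So $Z$ is the highest coefficient, and the theorem contains both Propositions 4.3 and 4.4 of [1].

## 3. A change of basis

For a word $w$ and a labelling $a$, let $w_a$ be $w$ sorted by decreasing label, with ties left in their original order. Define
$$
F_w\,e_a=R(w\leftarrow w_a)\,e_a .
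$$
The matrix $F_w$ has rational entries and does not depend on the model. It preserves the multiset of labels, so it is even. Define also the invertible diagonal matrix
$$
D_{xy}=\sum_{i,j}d_{ij}(x,y)\,E^x_{ii}E^y_{jj},\qquad
d_{ij}(x,y)=\begin{cases}1,&i>j,\\ f_{[i]}(x,y),&i=j,\\ f(x,y)f(y,x),&i<j.\end{cases}
$$

Any matrix can be written as $A=\sum E^x_{ij}A_{ij}$, where the blocks $A_{ij}$ do not involve the site $x$. We call $A$ *lower at $x$* if $A_{ij}=0$ for $i<j$, and *upper at $x$* if $A_{ij}=0$ for $i>j$. As for any block triangular matrices, each property passes to products and to inverses of numerical matrices. The diagonal blocks $A_{ii}$ are then multiplied or inverted.

**Lemma 1.**

(a) *For a swap $w=\dots xy\dots\to w'$ we have $R_{xy}F_w=F_{w'}D_{xy}$.*

(b) *$F_{xw}$ is lower at $x$, and $F_{wx}$ is upper at $x$. In both cases every diagonal block is $F_w$. In particular, by induction, all $F_w$ are invertible.*

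(c) *If $b$ is weakly increasing along $w$, then $\Pi_bF_w^{\pm1}=\Pi_b$.*

*Proof.* (a) Apply both sides to $e_a$, and put $i=a(x)$, $j=a(y)$.

If $i>j$, then $w'_a=w_a$, and $x$ precedes $y$ in this word. A shortest path from $w_a$ to $w$, followed by the swap, is therefore still shortest. Hence $R_{xy}F_we_a=F_{w'}e_a$.

If $i<j$, the previous case gives $F_we_a=R_{yx}F_{w'}e_a$. Multiply by $R_{xy}$ and use unitarity.

If $i=j$, then $x,y$ are adjacent in $w_a$, and swapping them gives $w'_a$. Computing $R(w'\leftarrow w_a)$ through $w$ and through $w'_a$ gives
$$
R_{xy}F_we_a=R(w'\leftarrow w'_a)R_{xy}e_a=f_{[i]}(x,y)F_{w'}e_a .
$$

(b) Pass from $(xw)_a$ to $xw$ by first moving $x$ to the front. It crosses exactly the sites $y_1,\dots,y_p$ whose labels exceed $a(x)$. Thus
$$
F_{xw}e_a=R(w\leftarrow w_a)\,R_{y_1x}\cdots R_{y_px}\,e_a ,
$$
and the first factor does not act on $x$. Expand each $R_{y_qx}$ as $1+gP$. The term with no $P$ is $F_we_a$. Every other term carries at $x$ one of the larger labels $a(y_q)$. This proves the claim for $F_{xw}$. For $F_{wx}$, move $x$ to the end instead; it then crosses exactly the sites with smaller labels.

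(c) Let $b$ be weakly increasing along $xw$, and suppose $\Pi_bF_{xw}\Pi_a\ne0$. Then $a$ and $b$ have the same multiset of labels, and (b) gives $a(x)\le b(x)=\min b$. So $a(x)=b(x)$. Hence $\Pi_bF_{xw}=\Pi_bF_w$, which equals $\Pi_b$ by induction. The claim for the inverse follows. ∎

Call a family $A_w$, indexed by the orderings of a set, *covariant* if
$$
A_{w'}=D_{xy}A_wD_{xy}^{-1}\qquad\text{for every swap }w=\dots xy\dots\to w'.
$$
Conjugation by a diagonal matrix does not change which entries vanish. This gives the principle on which the proof rests:

> To show that the members of a covariant family are lower (or upper) at $x$, it suffices to check one ordering. In particular, we may put $x$ first or last.

By (2) and Lemma 1(a), the family
$$
\widetilde T_w=F_w^{-1}T_wF_w
$$
is covariant.

**Lemma 2.** *The matrix $\widetilde T_{wx}|0\rangle$ is upper at $x$, with diagonal blocks $\lambda_i(x)\widetilde T_w|0\rangle$. Moreover,*
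$$
\langle0|\widetilde T_w|0\rangle=\sum_a\Pi_a\prod_{x}\lambda_{a(x)}(x).\tag{8}
$$

*Proof.* By (3), $T_wT_x|0\rangle$ is upper at $x$, with diagonal blocks $\lambda_i(x)T_w|0\rangle$. Lemma 1(b) now gives the first claim. In the same way, $\langle0|\widetilde T_{xw}$ is lower at $x$. By covariance, $\langle0|\widetilde T_w|0\rangle$ is both upper and lower at every site, so it is diagonal. The first claim gives its diagonal entries, one site at a time. ∎

**Lemma 3.** *We have $F_{w^*}^\top=F_w^{-1}$, and hence $\widetilde T_w^\top=\widetilde T_{w^*}$.*

*Proof.* Apply Lemma 1(a) to the swap $w'^*\to w^*$ and transpose. This gives $F_{w'^*}^\top R_{xy}=D_{xy}F_{w^*}^\top$. Together with Lemma 1(a), it shows that $G_w=F_{w^*}^\top F_w$ is covariant. By Lemma 1(b), $G_{xw}$ is lower at $x$ and $G_{wx}$ is upper at $x$, with diagonal blocks $G_w$. As in Lemma 2, it follows that $G_w=1$. The second claim follows from $T_w^\top=T_{w^*}$. ∎

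**Lemma 4.** *The family $\mathcal E_\tau$ is covariant, and $B(\bar t)=(\widetilde T_\tau:\mathcal E_\tau)$ for every ordering $\tau$ of $\bar t$.*

*Proof.* Let $x,y$ have colours $k,l$. Conjugation by $D_{xy}$ multiplies $\mathcal E_\tau$ by $d_{kl}(x,y)/d_{k+1,l+1}(x,y)$. This ratio is $1$ unless $k=l=m$, when it is
$$
\frac{f(x,y)}{f(y,x)}=-\frac{h(x,y)}{h(y,x)}.
$$
By (4), the swap $xy\to yx$ multiplies $\mathcal E_\tau$ by the same factor. So $\mathcal E_\tau$ is covariant, and $(\widetilde T_\tau:\mathcal E_\tau)$ does not depend on $\tau$.

Take $\tau=\bar t^1\dots\bar t^N$. The entry in question has row $\kappa$ and column $\kappa+1$. On that row $F_\tau^{-1}$ acts trivially, by Lemma 1(c). On that column $F_\tau$ acts as $R(\tau\leftarrow\bar t^N\dots\bar t^1)$. This is (5). ∎

## 4. Proof of the theorem

### Step 1. The highest coefficient

For arbitrary orderings $\sigma,\tau$ of coloured sets $\bar s,\bar t$, put
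$$
J_{\sigma,\tau}=F_{\sigma^*}^{-1}F_\tau^{-1}F_{\sigma^*\tau},\qquad
\mathcal E_{\sigma,\tau}=\mathcal E_\tau\mathcal E_\sigma^\top .
$$
The row $\rho$ and the column $\chi$ of $\mathcal E_{\sigma,\tau}$ are
$$
(\rho,\chi)=(\kappa+1,\kappa)\ \text{ on }\bar s,\qquad(\rho,\chi)=(\kappa,\kappa+1)\ \text{ on }\bar t .
$$
By Lemmas 1(a) and 4, both families are covariant under swaps inside $\sigma^*$ and inside $\tau$. So
$$
Z(\bar s|\bar t):=(J_{\sigma,\tau}:\mathcal E_{\sigma,\tau})
$$
does not depend on the orderings. For the orderings in (7), Lemma 1(c) removes the two inverse factors of $J_{\sigma,\tau}$, and $(\sigma^*\tau)_\chi=\bar t^N\bar s^N\dots\bar t^1\bar s^1$. Thus $Z$ is the function (7).

Since $J_{\sigma,\tau}$ preserves the multiset of labels, $Z(\bar s|\bar t)=0$ unless $\#\bar s^k=\#\bar t^k$ for all $k$. When these equalities hold, $\mathcal E_\sigma$ and $\mathcal E_\tau$ have the same parity, so $\mathcal E_{\tau,\sigma}^\top=\mathcal E_{\sigma,\tau}$. Lemma 3 gives $J_{\tau,\sigma}^\top=J_{\sigma,\tau}^{-1}$. Therefore
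$$
(J_{\sigma,\tau}^{-1}:\mathcal E_{\sigma,\tau})=Z(\bar t|\bar s).\tag{9}
$$

Lemma 1(b) and covariance give two more facts.

* **Triangularity.** $J_{\sigma,\tau}^{\pm1}$ is lower at every site of $\bar s$ and upper at every site of $\bar t$.
* **Deletion.** At the first site of $\sigma^*$, or at the last site of $\tau$, each diagonal block of $J_{\sigma,\tau}^{\pm1}$ is the matrix $J^{\pm1}$ of the words with that site deleted.

### Step 2. The sum over partitions

Write $J=J_{\sigma,\tau}$. By definition,
$$
\widetilde T_{\sigma^*}\widetilde T_\tau=J\,\widetilde T_{\sigma^*\tau}\,J^{-1}.
$$
By Lemmas 3 and 4, the two factors on the left contain the even terms $\mathcal E_\sigma^\top B(\bar s)^\top$ and $\mathcal E_\tau B(\bar t)$. The product of these terms is $\mathcal E_{\sigma,\tau}B(\bar s)^\top B(\bar t)$. Take the coefficient of $\mathcal E_{\sigma,\tau}$ and apply (8):
$$
\langle0|B(\bar s)^\top B(\bar t)|0\rangle=\sum_aW_a\prod_x\lambda_{a(x)}(x),\qquad
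W_a=(J\,\Pi_aJ^{-1}:\mathcal E_{\sigma,\tau}).\tag{10}
$$
By covariance, each $W_a$ is separately independent of the orderings.

By triangularity, $W_a=0$ unless every $a(x)$ lies between $\rho(x)$ and $\chi(x)$. These are consecutive integers. Put $x$ in part I if $a(x)=\chi(x)$, and in part II if $a(x)=\rho(x)$. Dividing (10) by $\prod_x\lambda_{\kappa(x)+1}(x)$, we obtain
$$
\mathbb C(\bar s)\mathbb B(\bar t)=\sum_{\text{partitions}}W_a\prod_{k=1}^N\alpha_k(\bar s^k_{\rm I})\,\alpha_k(\bar t^k_{\rm II}).\tag{11}
$$

### Step 3. The coefficients

Fix a partition, and choose orderings $\sigma_{\rm I},\sigma_{\rm II},\tau_{\rm I},\tau_{\rm II}$ of its four parts. Write $\mathcal E_{\rm I}=\mathcal E_{\sigma_{\rm I},\tau_{\rm I}}$ and $\mathcal E_{\rm II}=\mathcal E_{\sigma_{\rm II},\tau_{\rm II}}$.

Take $\sigma=\sigma_{\rm I}\sigma_{\rm II}$ and $\tau=\tau_{\rm I}\tau_{\rm II}$. The sites of part II then lie at the two ends of $\sigma^*\tau$, and $a=\rho$ on them. Deleting them gives
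$$
\Pi_\rho J\,\Pi_a=Z(\bar s_{\rm I}|\bar t_{\rm I})\,\mathcal E_{\rm I}\Pi_a .
$$
In particular, only partitions with $\#\bar s^k_{\rm I}=\#\bar t^k_{\rm I}$ for all $k$ contribute. Assume this from now on.

For $J'=J_{\sigma_{\rm II}\sigma_{\rm I},\,\tau_{\rm II}\tau_{\rm I}}$, the sites of part I lie at the ends, and $a=\chi$ on them. Deletion and (9) give
$$
\Pi_aJ'^{-1}\Pi_\chi=Z(\bar t_{\rm II}|\bar s_{\rm II})\,\Pi_a\mathcal E_{\rm II}.
$$

By covariance, $J^{-1}=\mathcal D^{-1}J'^{-1}\mathcal D$, where $\mathcal D$ is the product of the $D_{xy}$ over $(x,y)$ in $\bar s_{\rm II}\times\bar s_{\rm I}$ and in $\bar t_{\rm I}\times\bar t_{\rm II}$. Write $\mathcal D(a)$ for its eigenvalue on $e_a$. Multiplying the two entries, we get
$$
W_a\,\mathcal E_{\sigma,\tau}=Z(\bar s_{\rm I}|\bar t_{\rm I})\,Z(\bar t_{\rm II}|\bar s_{\rm II})\,\frac{\mathcal D(\chi)}{\mathcal D(a)}\;\mathcal E_{\rm I}\mathcal E_{\rm II}.\tag{12}
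$$

It remains to read off the scalar factors. A pair $(x,y)$ with colours $(k,l)$ contributes to $\mathcal D(\chi)/\mathcal D(a)$ as follows.

| pair in | ratio | $l=k$ | $l=k+1$ | other $l$ |
|---|---|---|---|---|
| $\bar s_{\rm II}\times\bar s_{\rm I}$ | $d_{kl}/d_{k+1,l}$ | $f_{[k]}(x,y)$ | $f_{[k+1]}(y,x)$ | $1$ |
| $\bar t_{\rm I}\times\bar t_{\rm II}$ | $d_{k+1,l+1}/d_{k+1,l}$ | $f_{[k+1]}(x,y)$ | $f_{[k+1]}(y,x)$ | $1$ |

Hence
$$
\frac{\mathcal D(\chi)}{\mathcal D(a)}=\phi(\bar s_{\rm I},\bar s_{\rm II})\,\phi(\bar t_{\rm II},\bar t_{\rm I})\prod_{k=1}^Nf_{[k]}(\bar s^k_{\rm II},\bar s^k_{\rm I})\,f_{[k+1]}(\bar t^k_{\rm I},\bar t^k_{\rm II}).\tag{13}
$$

Let $p=\#\bar t^m_{\rm I}$ and $q=\#\bar t^m_{\rm II}$. We have $(\mathcal E_{\sigma_{\rm II}}\mathcal E_{\sigma_{\rm I}})^\top=(-1)^{pq}\mathcal E_{\sigma_{\rm I}}^\top\mathcal E_{\sigma_{\rm II}}^\top$, and $\mathcal E_{\rm I}$ is even. So (4) gives
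$$
\mathcal E_{\sigma,\tau}=(-1)^{pq}\prod_{\bar x\in\{\bar s,\bar t\}}\Bigl(h(\bar x^m_{\rm II},\bar x^m_{\rm I})\,\phi(\bar x_{\rm I},\bar x_{\rm II})\,\phi(\bar x_{\rm II},\bar x_{\rm I})\Bigr)\;\mathcal E_{\rm I}\mathcal E_{\rm II}.\tag{14}
$$

Substitute (13) and (14) into (12). Use the first expression in (1) for $\bar s$, and the second for $\bar t$, which absorbs the sign $(-1)^{pq}$. The result is
$$
W_a=Z(\bar s_{\rm I}|\bar t_{\rm I})\,Z(\bar t_{\rm II}|\bar s_{\rm II})\,
\frac{\prod_k\gamma_k(\bar s^k_{\rm II},\bar s^k_{\rm I})\,\gamma_k(\bar t^k_{\rm I},\bar t^k_{\rm II})}{\phi(\bar s_{\rm II},\bar s_{\rm I})\,\phi(\bar t_{\rm I},\bar t_{\rm II})}.
$$
Together with (11), this is (6). ∎

## Appendix. Agreement with the conventions of [1]

The usual constructions of Bethe vectors are known to agree; see [17, §3.3]. Since signs matter in the graded case, we check this directly for (5).

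The vectors of [1] are determined by $\mathbb B(\emptyset)=|0\rangle$ and two rules [1, §4.1]. First, if $\bar t^1=\emptyset$, then $\mathbb B(\bar t)$ is the Bethe vector of the smaller matrix $(T_{ij})_{i,j\ge2}$. This is immediate for (5), in which the label $1$ then never occurs. Second, adding a parameter $z$ of colour $1$ gives
$$
\mathbb B(\{z\}\cup\bar t)=\sum_{j=2}^{N+1}\ \sum_{u_2,\dots,u_{j-1}}\frac{T_{1j}(z)}{\lambda_2(z)}\,\mathbb B(\bar t_{\rm II})\,
\frac{\prod_{k=2}^{j-1}\alpha_k(u_k)\,g_{[k]}(u_k,u_{k-1})\,\gamma_k(\bar t^k_{\rm II},u_k)}
{h(\bar t^1,z)^{\delta_{m1}}\prod_{k=1}^{j-1}f_{[k+1]}(\bar t^{k+1},u_k)}.\tag{15}
$$
Here $u_1=z$, $u_k\in\bar t^k$ for $k\ge2$, $\bar t_{\rm I}=\{u_2,\dots,u_{j-1}\}$ and $\bar t_{\rm II}=\bar t\setminus\bar t_{\rm I}$. We derive (15) from (5).

**The terms.** Let $K=F_\tau^{-1}F_{z\tau}=J_{z,\tau}$, so that $\widetilde T_{z\tau}=K^{-1}T_z\widetilde T_\tau K$. The matrix $K$ is lower at $z$ with identity diagonal blocks, so $E^z_{11}K^{-1}=E^z_{11}$. Lemma 4 gives
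$$
\mathcal E_{z\tau}\,B(\{z\}\cup\bar t)|0\rangle=\sum_a\Pi_\kappa T_z\widetilde T_\tau\,\Pi_aK\,\Pi_{\kappa+1}|0\rangle.\tag{16}
$$
Both $\widetilde T_\tau|0\rangle$ and $K$ are upper at every $t\in\bar t$. So in a nonzero term, $a=\kappa$ on a subset $\bar t_{\rm I}$ and $a=\kappa+1$ on its complement $\bar t_{\rm II}$. Put $j=a(z)$. Since $K$ preserves the multiset of labels, $j\ge2$, and $\bar t_{\rm I}$ consists of one element $u_k$ of each colour $k=2,\dots,j-1$.

Each term of (16) is covariant in $\tau$, as is $\mathcal E_{z\tau}$. We may therefore compute its coefficient with $\tau=u_2\dots u_{j-1}\tau_{\rm II}$, where $\tau_{\rm II}$ is an ordering of $\bar t_{\rm II}$.

**The entry of $T_z\widetilde T_\tau$.** Move the sites of $\bar t_{\rm I}$ to the end by covariance, and remove them by Lemma 2. The reordering contributes $d_{kl}(x,y)/d_{k+1,l}(x,y)$ for each $x\in\bar t^k_{\rm II}$ and $y\in\bar t^l_{\rm I}$. By the first row of the table,
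$$
\Pi_\kappa T_z\widetilde T_\tau\Pi_a|0\rangle=\phi(\bar t_{\rm I},\bar t_{\rm II})\prod_{k=2}^{j-1}\lambda_k(u_k)f_{[k]}(\bar t^k_{\rm II},u_k)\;\cdot\;\mathcal E_{\tau_{\rm II}}E^z_{1j}\Pi_a\,T_{1j}(z)B(\bar t_{\rm II})|0\rangle.\tag{17}
$$

**The entry of $K$.** Delete the sites of $\bar t_{\rm II}$ and use Lemma 1(c). What remains is the entry of $F_{u_1\dots u_{j-1}}$ with row $(j,2,\dots,j-1)$ and column $(2,\dots,j)$. On this column, $F_{u_1\dots u_{j-1}}$ acts as $M_2\cdots M_{j-1}$, where $M_k=R_{u_ku_1}\cdots R_{u_ku_{k-1}}$.

Consider $k=j-1,\dots,2$ in turn. The factor $M_k$ is the last to act on $u_k$, and it must bring there the label $k$, which sits at $u_{k-1}$. This forces the term $gP$ in $R_{u_ku_{k-1}}$ and the term $1$ in the other factors of $M_k$. Thus $\Pi_aK\Pi_{\kappa+1}=\Pi_aQ$, where $Q$ is the even matrix
$$
Q=\prod_{k=2}^{j-1}g_{[k]}(u_k,u_{k-1})\,E^{u_{k-1}}_{jk}E^{u_k}_{kj}\qquad(k\text{ increasing from left to right}).
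$$
The product telescopes:
$$
E^z_{1j}Q=\prod_{k=2}^{j-1}g_{[k]}(u_k,u_{k-1})\;\cdot\;\varepsilon_{u_1}\cdots\varepsilon_{u_{j-1}}.\tag{18}
$$

**Normalization.** At most one $\varepsilon_{u_k}$ is odd, so these units commute. By (4),
$$
\mathcal E_{z\tau}=h(\bar t^1,z)^{\delta_{m1}}\,h(\bar t^m_{\rm II},\bar t^m_{\rm I})\,\phi(\bar t_{\rm I},\bar t_{\rm II})\prod_{k=1}^{j-1}f_{[k+1]}(\bar t^{k+1},u_k)\;\cdot\;\mathcal E_{\tau_{\rm II}}\,\varepsilon_{u_1}\cdots\varepsilon_{u_{j-1}}.\tag{19}
$$
Insert (17)–(19) into (16), use (1), and divide by $\lambda_2(z)\prod_k\lambda_{k+1}(\bar t^k)$. This gives (15).

This computation uses only (2) and the conditions (3) on $|0\rangle$. The map $\top$ preserves (2) and turns those conditions into the conditions on $\langle0|$. Hence our dual vectors also agree with the vectors $\mathbb C=\Psi(\mathbb B)$ of [1].
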